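\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Wr}{Wr}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\title[Viscosity limits: rates, limit sets and the optimal sector]{Viscosity Limits for Black Box Perturbations:\\ Rates, Limit Sets and the Optimal Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

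\begin{document}

\begin{abstract}
We find the optimal region of convergence of the complex absorbing potential (CAP) method for long range black box perturbations of the Laplacian. For a class of absorbing potentials which includes powers and logarithms, the resonances outside an explicit closed sector are limits of eigenvalues, with a complete asymptotic expansion. For absorbing potentials of power growth we also study the sector itself. If it reduces to a ray, the eigenvalues fill that ray and obey a Weyl law. If it does not, we give a real analytic, rapidly decaying potential for which they fill the whole sector. This answers a question of Zworski.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A common way to compute scattering resonances is to add a small complex absorbing potential (CAP) to the Hamiltonian and to follow the resulting eigenvalues -- see Riss--Meyer \cite{RiMe} and Seideman--Miller \cite{semi}. Zworski \cite{Zw} proved that for $V\in L^\infty_{\rm comp}$ the eigenvalues of $-\Delta+V-i\epsilon x^2$ converge, as $\epsilon\to0+$, to the resonances in $-\pi/4<\arg z<7\pi/4$. Xiong extended this to dilation analytic potentials \cite{X1} and then to long range black box perturbations \cite{X3}. For coefficients analytic in a cone of angle $\theta_0\le\pi/8$, the main theorem of \cite{X3} gives convergence, with multiplicities but without a rate, in the sector
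\begin{equation}\label{e:old}
-2\theta_0<\arg z<3\pi/2+2\theta_0 .
\end{equation}
In this paper we remove the restriction on $\theta_0$, allow general absorbing potentials, and obtain a complete asymptotic expansion. We then show that the sector of convergence is optimal, and in particular that \eqref{e:old} cannot be enlarged.

We use the black box framework of Sj\"ostrand--Zworski \cite{SZ} and Sj\"ostrand \cite{Sj}. Let
\[
\HH=\HH_{R_0}\oplus L^2(\RR^n\setminus B(0,R_0))
\]
be a separable Hilbert space, and let $P$ be self-adjoint on $\HH$ with domain $\DD$. We assume that the exterior parts of elements of $\DD$ lie in $H^2(\RR^n\setminus B(0,R_0))$, and that functions in this space which vanish near $\overline{B(0,R_0)}$ lie in $\DD$. We also assume that $1_{B(0,R_0)}(P+i)^{-1}$ is compact, and that outside the ball $P$ acts as
\[
Q=-\sum_{j,k=1}^n\partial_{x_j}g^{jk}(x)\partial_{x_k}+q(x).
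\]
Here $g^{jk}=g^{kj}$ and $q$ are real and smooth with all derivatives bounded, and $g=(g^{jk})$ is uniformly positive definite.

The absorbing potential $W$ acts on $\HH_{R_0}$ as a bounded operator, and on $L^2(\RR^n\setminus B(0,R_0))$ as multiplication by a function which is bounded on bounded sets. We require analyticity in the radial variable only:
\begin{equation}\label{e:an}
\begin{gathered}
\text{for some $\theta_0>0$ and $R>R_0$, the functions $g(s\omega)$, $q(s\omega)$, $W(s\omega)$ have $C^1$ extensions}\\
\text{to $\{|s|>R,\ |\arg s|<\theta_0\}\times\mathbb S^{n-1}$ which are holomorphic in $s$.}
\end{gathered}
\end{equation}
We assume that there are $m\ge0$ and $0<\alpha<\pi$ such that, as $|s|\to\infty$, uniformly in $\omega$ and in $|\arg s|\le\theta$ for each $\theta<\theta_0$,
\begin{gather}
g\to I,\qquad q\to0,\qquad |s\partial_sg|+|\nabla_\omega g|=O(1),\label{e:g}\\
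|W|\to\infty,\qquad e^{-im\arg s}\,W/|W|\to e^{-i\alpha},\qquad |s\partial_sW|+|\nabla_\omega W|=O(|W|).\label{e:W}
\end{gather}
The regularized operator is
\[
P_\epsilon:=P+\epsilon W,\quad 0<\epsilon\le1,\qquad\text{with domain }\DD_W:=\{u\in\DD:Wu\in\HH\}.
\]
It has compact resolvent by Lemma \ref{l:fred}. We put
\[
\theta_*:=\frac{\alpha}{m+2},\qquad\theta_1:=\min(\theta_0,\theta_*),
\]
and
\[
\Sigma_\theta:=\{0\}\cup\{z:m\theta-\alpha\le\arg z\le-2\theta\}\quad(0\le\theta\le\theta_*),\qquad\Sigma:=\Sigma_{\theta_1}.
\]
The closed sectors $\Sigma_\theta$ decrease with $\theta$, and $\Sigma_{\theta_*}$ is the ray $e^{-2i\theta_*}[0,\infty)$. The resonances of $P$ in $\CC\setminus\Sigma$ are defined by complex scaling, see \S\ref{s:scaling}. We denote their set by $\Res(P)$; as in \cite{X3}, it includes the negative eigenvalues. Eigenvalues are always counted with algebraic multiplicity.

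\begin{thm}\label{t:1}
Let $D\subset\CC\setminus\Sigma$ be a closed disc with centre $z_0$ which contains no resonance other than possibly $z_0$. Let $\ell\ge0$ be the multiplicity of $z_0$ as a resonance. Then, for small $\epsilon$, $P_\epsilon$ has exactly $\ell$ eigenvalues $z_j(\epsilon)$ in $D$. If $\ell\ge1$, they are the eigenvalues of an $\ell\times\ell$ matrix with a complete asymptotic expansion
\[
A(\epsilon)\sim A_0+\epsilon A_1+\epsilon^2A_2+\cdots,\qquad\epsilon\to0+,
\]
and
\[
z_j(\epsilon)=z_0+O(\epsilon^{1/d}),
\]
where $d\le\ell$ is the order of the pole of the scaled resolvent at $z_0$. In particular, if $\ell=1$ then $z_1(\epsilon)\sim z_0+\sum_{k\ge1}c_k\epsilon^k$.
\end{thm}

The next two theorems describe what happens in $\Sigma$. For a closed set $X\subset\CC$ we write $\Spec(P_\epsilon)\to X$ if $\dist(z,\Spec(P_\epsilon))\to0$ for every $z\in X$, and every compact subset of $\CC\setminus X$ is free of eigenvalues for small $\epsilon$.

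\begin{thm}\label{t:2}
Suppose that $\theta_0\ge\theta_*$ and $m>0$. Suppose also that $W(s\omega)=e^{-i\alpha}s^m(w(\omega)+o(1))$, with the same uniformity as in \eqref{e:W}, where $w$ is continuous, homogeneous of degree $m$, and positive away from $0$. Then for every $f\in C_c(\CC)$,
\[
\lim_{\epsilon\to0+}\epsilon^{n/m}\sum_{z\in\Spec(P_\epsilon)}f(z)=\frac1{(2\pi)^n}\int_{\RR^{2n}}f\big(e^{-2i\theta_*}(\xi^2+w(x))\big)\,dx\,d\xi .
\]
Consequently $\Spec(P_\epsilon)\to\Res(P)\cup\Sigma$.
\end{thm}

\begin{thm}\label{t:3}
Let $W$ be a radial function equal to $e^{-i\alpha}|x|^m$, $m>0$, for large $|x|$. Let $0\le\theta_0<\theta_*$ and $0<\sigma<1$. Choose an integer $N>2/(1-\sigma)$ and a sufficiently large $j_0$, and put
\begin{equation}\label{e:V}
V(x):=e^{-\langle x\rangle^\sigma}\sum_{j\ge j_0}\Big(\frac1{x^2-r_j^2}+\frac1{x^2-\bar r_j^{\,2}}\Big),\qquad r_j:=e^{i\theta_0}(j^N+2i).
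\end{equation}
Then $V$ is real valued and real analytic on $\RR^n$, $|V(x)|\le Ce^{-|x|^\sigma}$, and
\[
\lim_{\epsilon\to0+}\dist\big(z,\Spec(-\Delta+V+\epsilon W)\big)=0\qquad\text{for every }z\in\Sigma_{\theta_0}.
\]
If $\theta_0>0$, then $P=-\Delta+V$ satisfies \eqref{e:an} and \eqref{e:g}, and hence $\Spec(P_\epsilon)\to\Res(P)\cup\Sigma$.
\end{thm}

\noindent{\bf Remark:} Theorem \ref{t:1} contains the main theorem of \cite{X3}. There $W=-i(1-\chi)x^2$, so that $m=2$, $\alpha=\pi/2$, $\theta_*=\pi/8$, and $\CC\setminus\Sigma$ is the sector \eqref{e:old}. The analyticity assumption of \cite{X3} implies \eqref{e:an} and \eqref{e:g} by Schwarz reflection and the Cauchy estimates. Conversely, \eqref{e:V} satisfies the assumptions of \cite{X3} with every angle smaller than $\theta_0$. The rate $O(\epsilon)$ for simple resonances is sharp, see the end of \S\ref{s:conv}. Theorems \ref{t:2} and \ref{t:3} need $m>0$: we do not describe the spectrum inside $\Sigma$ for logarithmic $W$.

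\medskip
Zworski \cite[Example 4]{Zw} asked for a Schr\"odinger operator for which the limit set of the spectrum of $P-i\epsilon x^2$ is not discrete. The question is meant away from the ray $\arg z=-\pi/4$, which is filled already when $V=0$. He suggested $V=\sin x/x$, but Kameoka--Nakamura \cite{KN} proved that for this potential the limit set is discrete near the positive axis, away from thresholds. Theorem \ref{t:3} provides an example in every dimension. For other results on the CAP method see Xiong \cite{X2} for exponentially decaying potentials, Kameoka \cite{Ka} for Stark Hamiltonians, and Stefanov \cite{St} for a fixed CAP in the semiclassical limit. Corrections of computed eigenvalues based on an expansion in $\epsilon$ were proposed in \cite{RiMe}.

\medskip
\noindent{\bf Example 1. The quadratic CAP.} Let $W=-i(1-\chi)x^2$. If $\theta_0\ge\pi/8$, as in obstacle scattering, then
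\[
\Spec(P_\epsilon)\to\Res(P)\cup e^{-i\pi/4}[0,\infty)
\]
in the whole plane. If $\theta_0<\pi/8$, one might expect from \cite{Zw} that convergence still holds up to $\arg z=7\pi/4$, since $P$ has no spectrum in the additional region. Theorem \ref{t:3} shows that this is false.

\medskip
\noindent{\bf Example 2. Logarithmic CAPs.} For $W=e^{-i\alpha}(1-\chi)\log\langle x\rangle$ we have $m=0$, and Theorem \ref{t:1} captures the resonances with $\arg z>-\min(2\theta_0,\alpha)$. When $\theta_0\ge\pi/2$, every resonance with $-\pi<\arg z\le0$ is therefore a viscosity limit. The rotated quadratic CAPs of \cite[Remark 4]{Zw} reach only $\arg z>-\pi/2$.

\medskip
\noindent{\bf Example 3. A full quadrant.} Take $\theta_0=0$ and $W=-ix^2$ in Theorem \ref{t:3}. Then every point of $\{\Re z\ge0,\ \Im z\le0\}$ is a limit of eigenvalues of $-\Delta+V-i\epsilon x^2$. By \cite{X2} this cannot happen when $|V(x)|\le Ce^{-|x|}$, so the restriction $\sigma<1$ is necessary.

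\medskip
The paper is organized as follows. In \S\ref{s:prelim} we set up complex scaling. In \S\ref{s:reg} we prove an a priori estimate for the scaled regularized operator, uniform in $\epsilon$, and show that its spectrum does not depend on the scaling. This estimate takes the place of the Davies oscillator and the Dirichlet-to-Neumann operators used in \cite{X3}. Theorem \ref{t:1} is proved in \S\ref{s:conv}, in the spirit of the asymptotic perturbation theory of Kato \cite[Chapter VIII]{Kato} and Vock--Hunziker \cite{VH}. In \S\ref{s:ray} we prove Theorem \ref{t:2} by a determinant comparison of the kind used by Markus--Matsaev \cite{MM}. Theorem \ref{t:3} is proved in \S\ref{s:opt}. The instability behind it goes back to Davies \cite{Dav}, and the final potential theoretic step is related to Hager's work \cite{Hag} on randomly perturbed operators.

\medskip
\noindent{\bf Notation.} We put $\|u\|_\DD=\|Pu\|+\|u\|$ and give $\DD_W$ the norm $\|u\|_\DD+\|Wu\|$. A function which is constant near $\overline{B(0,R_0)}$ acts on $\HH_{R_0}$ as that constant. The letters $C$ and $c$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

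\section{Preliminaries}\label{s:prelim}

\subsection{The black box}
We recall some standard consequences of the assumptions, see \cite[\S4.1]{DZ}. If $\chi$ is smooth with bounded derivatives and constant near $\overline{B(0,R_0)}$, then $\chi:\DD\to\DD$ and $[P,\chi]=[Q,\chi]$. The exterior $H^2$ norm is bounded by $C\|u\|_\DD$, and $1_{B(0,T)}:\DD\to\HH$ is compact for every $T\geq R_0$. Since $|W|\to\infty$, the inclusion $\DD_W\to\HH$ is compact. By interpolation, on a bounded annulus $\mathcal A$ outside the ball,
\begin{equation}\label{e:interp}
\|u\|_{H^1(\mathcal A)}\le\delta\|u\|_\DD+C_\delta\|1_{\mathcal A}u\|,\qquad\delta>0.
\end{equation}

\subsection{Complex scaling}\label{s:scaling}
We write complex scaling as a distortion in the sense of Hunziker \cite{Hun}. Fix $R_1>4R$. Let $\BB$ be the Banach space of complex $C^2$ functions $b(r)$, $r\ge0$, which vanish on $[0,R_1]$, with the norm $\sup(|b|+|rb'|+|r^2b''|)$. Put
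\[
\phi_b(x):=e^{b(|x|)}x,\qquad F:=\partial_x\phi_b=e^b(I+rb'\,\omega\omega^t),\qquad J:=\det F,\qquad x=r\omega .
\]
If $\sup|rb'|<1$, $\sup|\Im b|<\theta_0$ and $\sup|\Re b|<\log 2$, we define
\[
Q^b:=-J^{-1}\operatorname{div}\big(JF^{-1}(g\circ\phi_b)F^{-1}\nabla\,\cdot\,\big)+q\circ\phi_b,\qquad P^b:=P+(Q^b-Q),\qquad W^b:=W\circ\phi_b .
\]
Nothing is changed in $B(0,R_1)$. The last condition in \eqref{e:W} shows that $|W^b|\asymp|W|$ near infinity and that $|W(x)|\le C|x|^M$ there, for some $M>0$. The coefficients of $Q^b$ and the function $W^b/(1+|W|)$ are holomorphic in $b$ at each $x$, and they are bounded uniformly in $x$, locally in $b$. Hence $b\mapsto P^b$ and $b\mapsto W^b$ are holomorphic families of bounded operators $\DD\to\HH$ and $\DD_W\to\HH$ respectively.

Fix $0<\bar\theta<\theta_1$; note that $\bar\theta<\pi/2$. Let $a_0:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ near $+\infty$, with $0\le a_0'\le1$. For $0<\eta<1/2$ put $a(r):=a_0(\eta\log(r/R_1))$. For $0\le\theta\le\bar\theta$ we define
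\[
Q_\theta:=Q^{i\theta a},\qquad W_\theta:=W^{i\theta a},\qquad P_{\epsilon,\theta}:=P^{i\theta a}+\epsilon W_\theta .
\]
The domain of $P_{\epsilon,\theta}$ is $\DD_W$ if $\epsilon>0$, and $\DD$ if $\epsilon=0$. By \eqref{e:g},
\begin{equation}\label{e:close}
\text{the coefficients of $Q_\theta+e^{-2i\theta a}\Delta$ tend to $0$ as $|x|\to\infty$.}
\end{equation}
Moreover, these coefficients are as small as we please in $|x|\ge R_1/2$ if $\eta$ is small and $R_1$ is large. We fix $\eta$ and $R_1$ so that the next lemma holds.

\begin{lem}\label{l:large}
If $\eta$ is small and $R_1$ is large, there is $L_0\geq1$ such that for $0\le\theta\le\bar\theta$,
\[
L\|u\|+\|u\|_\DD\le C\|(P_{0,\theta}-iL)u\|,\qquad u\in\DD,\quad L\ge L_0 .
\]
\end{lem}

\begin{proof}
Let $v\in H^2(\RR^n)$, $L\geq 1$ and $f=(-e^{-2i\theta a}\Delta-iL)v$. Then
\[
\langle e^{2i\theta a}f,v\rangle=\|\nabla v\|^2-iL\int e^{2i\theta a}|v|^2dx .
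\]
Multiplying by $e^{i(\pi/2-\bar\theta)}$ and taking real parts gives $L\cos\bar\theta\,\|v\|\le\|f\|$. The equation then bounds $\|\Delta v\|$, so $L\|v\|+\|v\|_{H^2}\le C\|f\|$, with $C$ depending only on $\bar\theta$ and $n$. Hence, for suitable $\eta$ and $R_1$,
\[
L\|v\|+\|v\|_{H^2}\le C\|(Q_\theta-iL)v\|\qquad\text{if $v$ is supported in }|x|\ge R_1/2 .
\]
Let $\chi\in C_c^\infty(B(0,R_1))$ be equal to $1$ on $B(0,R_1/2)$. We apply the last estimate to $(1-\chi)u$. For $\chi u$ we use $L\|\chi u\|+\|P\chi u\|\le2\|(P-iL)\chi u\|$, which follows from self-adjointness. This gives
\[
L\|u\|+\|u\|_\DD\le C\|(P_{0,\theta}-iL)u\|+C\|[Q,\chi]u\| .
\]
By \eqref{e:interp}, the last term is absorbed when $L$ is large.
\end{proof}

We say that $z\in\CC\setminus\Sigma$ is a resonance of multiplicity $\ell$ if it is an eigenvalue of $P_{0,\theta}$ of multiplicity $\ell$, where $\theta<\theta_1$ is chosen so that $z\notin\Sigma_\theta$. Since $P_{0,\theta}$ is the restriction of $P$ to the contour $\phi_{i\theta a}(\RR^n)$, this is the definition used in \cite{Sj,X3}. Independence of $\theta$ and $a$ is classical under the assumptions made there. Under ours it follows from \S\ref{s:conv}, where $\ell$ is identified with a number of eigenvalues of $P_\epsilon$.

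\section{The regularized operator}\label{s:reg}

Let $0\le\theta\le\bar\theta$. We also need bounded approximations of $W_\theta$, so we put
\[
Z=Z_{\epsilon,\lambda}:=\epsilon\min\big(1,(\lambda|x|)^{-M}\big)W_\theta,\qquad0\le\epsilon\le1,\quad0\le\lambda\le1/R .
\]
Then $Z$ is bounded if $\lambda>0$, and $Z=\epsilon W_\theta$ if $\lambda=0$. By \eqref{e:W}, uniformly in $\epsilon$ and $\lambda$,
\begin{equation}\label{e:Z}
Z=e^{i(m\theta-\alpha)}|Z|(1+o(1)),\qquad\big|\nabla|Z|\big|\le C|Z|/|x|,\qquad|x|\to\infty .
\end{equation}

\begin{lem}\label{l:apriori}
Let $K\subset\CC\setminus\Sigma_\theta$ be compact. There are $C$ and $T$, independent of $\epsilon$ and $\lambda$, such that for $z\in K\cup i[L_0,\infty)$ and $u\in\DD$ with $Zu\in\HH$,
\begin{equation}\label{e:apriori}
|z|\|u\|+\|u\|_\DD+\|Zu\|\le C\|(P_{0,\theta}+Z-z)u\|+C\|1_{B(0,T)}u\| .
\end{equation}
\end{lem}

\begin{proof}
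The sector $\Sigma_\theta$ has opening less than $\pi$, and $z/|z|$ stays in a compact set disjoint from it. Hence
\begin{equation}\label{e:cone}
|e^{-2i\theta}s_1+e^{i(m\theta-\alpha)}s_2-zs_3|\ge c(s_1+s_2+|z|s_3),\qquad s_1,s_2,s_3\ge0 .
\end{equation}
Let $v\in H^2$ have compact support in $|x|\ge T_1$, with $T_1$ large, and put
\[
f=(-e^{-2i\theta}\Delta+e^{i(m\theta-\alpha)}|Z|-z)v .
\]
Pairing $f$ with $v$ and using \eqref{e:cone} gives $|z|\|v\|\le C\|f\|$. Pairing $f$ with $|Z|v$ and using \eqref{e:cone} and \eqref{e:Z} gives
\[
c\big(\||Z|^{\frac12}\nabla v\|^2+\|Zv\|^2+|z|\||Z|^{\frac12}v\|^2\big)\le\|f\|\|Zv\|+CT_1^{-1}\||Z|^{\frac12}\nabla v\|\,\||Z|^{\frac12}v\| .
\]
Since $|z|\ge c$, the last term is absorbed for large $T_1$, and so $\|Zv\|\le C\|f\|$. The equation now bounds $\|\Delta v\|$. Increasing $T_1$, we deduce from \eqref{e:close} and \eqref{e:Z} that
\begin{equation}\label{e:ext}
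|z|\|v\|+\|v\|_{H^2}+\|Zv\|\le C\|(Q_\theta+Z-z)v\| .
\end{equation}
By truncation, \eqref{e:ext} holds for all $v\in H^2$ supported in $|x|\ge T_1$ with $Zv\in L^2$.

Let $\chi\in C_c^\infty(B(0,2T_1))$ be equal to $1$ on $B(0,T_1)$. We apply \eqref{e:ext} to $(1-\chi)u$ and Lemma \ref{l:large} to $\chi u$, with $L=L_0$ if $z\in K$ and with $iL=z$ otherwise. The operator $Z\chi$ is uniformly bounded, and the commutator $[Q_\theta,\chi]u$ is estimated by \eqref{e:interp}. This gives \eqref{e:apriori} with $T=2T_1$.
\end{proof}

\begin{lem}\label{l:fred}
For $0<\epsilon\le1$ the operator $P_{\epsilon,\theta}$ has compact resolvent, and $P_{\epsilon,\theta}-z:\DD_W\to\HH$ is Fredholm of index $0$ for all $z$. The spectrum of $P_{0,\theta}$ in $\CC\setminus\Sigma_\theta$ consists of isolated eigenvalues of finite multiplicity.
\end{lem}

\begin{proof}
Suppose first that $Z$ is bounded. Since $1_{B(0,T)}:\DD\to\HH$ is compact, \eqref{e:apriori} shows that $P_{0,\theta}+Z-z:\DD\to\HH$ has closed range and finite dimensional kernel. Its index is therefore invariant under continuous deformations. Taking $z=iL$, and deforming first $\epsilon$ and then $\theta$ to $0$, we arrive at $P-iL$. So the index is $0$. For large $L$ the last term in \eqref{e:apriori} is absorbed. Thus $P_{0,\theta}+Z-iL$ is invertible, with bounds independent of $\epsilon$ and $\lambda$. When $\epsilon=0$, analytic Fredholm theory on the connected set $\CC\setminus\Sigma_\theta$ gives the last statement.

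Now let $\epsilon>0$ and $f\in\HH$, and put $u_\lambda=(P_{0,\theta}+Z_{\epsilon,\lambda}-iL)^{-1}f$ for $\lambda>0$. Then $u_\lambda$ is bounded in $\DD$ and $Z_{\epsilon,\lambda}u_\lambda$ is bounded in $\HH$. A weak limit $u$ as $\lambda\to0$ lies in $\DD_W$ and solves $(P_{\epsilon,\theta}-iL)u=f$. Injectivity follows from \eqref{e:apriori} with $\lambda=0$. Hence $P_{\epsilon,\theta}-iL:\DD_W\to\HH$ is invertible, and the inclusion $\DD_W\to\HH$ is compact.
\end{proof}

\begin{lem}\label{l:inv}
For $0<\epsilon\le1$, the operators $P_{\epsilon,\theta}$ and $P_\epsilon$ have the same eigenvalues, with the same multiplicities.
\end{lem}

\begin{proof}
Fix $z_0\in\CC$ and $\theta'\in[0,\bar\theta]$. It is enough to show that the multiplicity of $z_0$ is constant for $\theta$ near $\theta'$. Take a small circle around $z_0$ which neither meets nor encloses any other eigenvalue of $P_{\epsilon,\theta'}$. For $b\in\BB$ near $i\theta'a$ put
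\[
f_j(b):=\tr\frac1{2\pi i}\oint z^j(z-P^b-\epsilon W^b)^{-1}dz,\qquad j=0,1,2,\dots
\]
These are the power sums of the enclosed eigenvalues, and they are holomorphic in $b$, see \cite[\S VII.1.3]{Kato}.

Let $b=i\theta a$, and let $\vartheta\in\BB$ be smooth, real, and constant near infinity. For small real $\tau$, the map $\phi_{\tau\vartheta}$ is a diffeomorphism of $\RR^n$, and the pullback by it is an automorphism of $\HH$ and of $\DD_W$. We have
\[
\phi_b\circ\phi_{\tau\vartheta}=\phi_{b_\tau},\qquad b_\tau(r):=\tau\vartheta(r)+b(e^{\tau\vartheta(r)}r).
\]
By the chain rule, the pullback conjugates $P^b+\epsilon W^b$ to $P^{b_\tau}+\epsilon W^{b_\tau}$. Thus $f_j(b_\tau)$ is constant. Differentiating at $\tau=0$ gives
\[
df_j(b)\big[(1+rb')\vartheta\big]=0 .
\]
Since $df_j(b)$ is complex linear, this also holds for complex $\vartheta$. Taking $\vartheta=ia/(1+rb')$ gives $\partial_\theta f_j(i\theta a)=0$. All the power sums are therefore constant for $\theta$ near $\theta'$, and so are the enclosed eigenvalues.
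\end{proof}

\begin{lem}\label{l:unif}
Let $K\subset\CC\setminus\Sigma_\theta$ be compact, and let $B$ be a bounded operator of finite rank on $\HH$. Suppose that $P_{0,\theta}+B-z$ is injective for all $z\in K$. Then for small $\epsilon>0$ and $z\in K$ the operator $P_{\epsilon,\theta}+B-z$ is invertible, and
\[
\|u\|_\DD+\epsilon\|W_\theta u\|\le C\|(P_{\epsilon,\theta}+B-z)u\|,\qquad u\in\DD_W .
\]
\end{lem}

\begin{proof}
By Lemma \ref{l:fred} it suffices to prove the estimate. If it fails, there are $\epsilon_k\to0$, $z_k\to z\in K$ and $u_k\in\DD_W$ such that
\[
\|u_k\|_\DD+\epsilon_k\|W_\theta u_k\|=1,\qquad(P_{\epsilon_k,\theta}+B-z_k)u_k\to0 .
\]
We may assume that $u_k\rightharpoonup u$ in $\DD$. The sequence $\epsilon_kW_\theta u_k$ is bounded and tends to $0$ on bounded sets, so it tends to $0$ weakly. Hence $(P_{0,\theta}+B-z)u=0$, and $u=0$. By compactness, $Bu_k\to0$ and $1_{B(0,T)}u_k\to0$ in norm. This contradicts \eqref{e:apriori}.
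\end{proof}

\section{Proof of convergence}\label{s:conv}

\begin{proof}[Proof of Theorem \ref{t:1}]
Choose $\theta<\theta_1$ with $D\cap\Sigma_\theta=\emptyset$. By Lemma \ref{l:inv} we may replace $P_\epsilon$ by $P_{\epsilon,\theta}$. If $\ell=0$, the result is Lemma \ref{l:unif} with $B=0$. Let $\ell\ge1$. By the same lemma,
\[
R_\epsilon(z):=(P_{\epsilon,\theta}-z)^{-1}
\]
is bounded uniformly for $z\in\partial D$ and small $\epsilon\ge0$. We put
\[
\Pi_\epsilon:=-\frac1{2\pi i}\oint_{\partial D}R_\epsilon(z)\,dz,\qquad\Pi:=\Pi_0,\qquad E:=\Ran\Pi .
\]

1. We first use the argument of Combes--Thomas \cite{CT}. Let $\varrho\geq0$ be smooth, equal to $0$ near $\overline{B(0,R_0)}$ and to $|x|$ near infinity. The conjugated operator $e^{\kappa\varrho}P_{0,\theta}e^{-\kappa\varrho}$ differs from $P_{0,\theta}$ by $O(|\kappa|):\DD\to\HH$. For small $|\kappa|$ it therefore has a uniformly bounded resolvent $R^\kappa(z)$ on $\partial D$. For small $\kappa>0$,
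\begin{equation}\label{e:CT}
R_0(z)e^{-\kappa\varrho}=e^{-\kappa\varrho}R^\kappa(z),\qquad e^{-\kappa\varrho}R_0(z)=R^{-\kappa}(z)e^{-\kappa\varrho}.
\end{equation}
We integrate the first identity, and the adjoint of the second, over $\partial D$. It follows that $\Pi$ and $\Pi^*$ preserve the dense subspace $e^{-\kappa\varrho}\HH$. As they have finite rank, their ranges lie in that subspace. Since $W_\theta$ grows at most polynomially, $W_\theta\Pi$ and $\Pi W_\theta$ are bounded on $\HH$.

2. We show that $\Pi_\epsilon=\Pi+O(\epsilon)$ in norm. Choose $\beta\in\CC$ with $z_0+\beta\notin D$. Then $P_{0,\theta}+\beta\Pi$ has no spectrum in $D$. By Lemma \ref{l:unif},
\[
S_\epsilon(z):=(P_{\epsilon,\theta}+\beta\Pi-z)^{-1}
\]
is holomorphic and uniformly bounded on $D$. Since $R_\epsilon-S_\epsilon=\beta R_\epsilon\Pi S_\epsilon$, we have
\[
\Pi_\epsilon=-\frac\beta{2\pi i}\oint_{\partial D}(R_\epsilon\Pi)(\Pi S_\epsilon)\,dz .
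\]
The projection $\Pi$ commutes with $R_0$ and $S_0$. Hence, by step 1,
\[
R_\epsilon\Pi-R_0\Pi=-\epsilon R_\epsilon(W_\theta\Pi)R_0=O(\epsilon),\qquad\Pi S_\epsilon-\Pi S_0=-\epsilon S_0(\Pi W_\theta)S_\epsilon=O(\epsilon).
\]
This proves the claim. In particular $\Pi_\epsilon$ has rank $\ell$ for small $\epsilon$.

3. We define two operators on $E$ by
\[
B_j(\epsilon):=-\frac1{2\pi i}\oint_{\partial D}z^j\,\Pi R_\epsilon(z)|_E\,dz,\qquad j=0,1 .
\]
Thus $B_0=\Pi\Pi_\epsilon|_E=I+O(\epsilon)$ and $B_1=\Pi P_{\epsilon,\theta}\Pi_\epsilon|_E$. The map $\Pi_\epsilon:E\to\Ran\Pi_\epsilon$ is bijective, and it conjugates $A(\epsilon):=B_0^{-1}B_1$ to the restriction of $P_{\epsilon,\theta}$ to $\Ran\Pi_\epsilon$. So the $z_j(\epsilon)$ are the eigenvalues of $A(\epsilon)$.

By \eqref{e:CT}, $W_\theta R_0$ maps $e^{-\kappa\varrho}\HH$ boundedly to $e^{-\kappa'\varrho}\HH$ whenever $0<\kappa'<\kappa$ and $\kappa$ is small. We can therefore iterate the resolvent identity on $E$:
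\[
R_\epsilon\Pi=\sum_{k<N}(-\epsilon)^kR_0(W_\theta R_0)^k\Pi+(-\epsilon)^NR_\epsilon(W_\theta R_0)^N\Pi .
\]
The last term is $O_N(\epsilon^N)$ on $\partial D$. Hence $B_0$, $B_1$ and $A$ have complete expansions, and $A_0=P_{0,\theta}|_E$. Finally, $\|(A_0-z)^{-1}\|\le C|z-z_0|^{-d}$ on $D\setminus\{z_0\}$. So $A(\epsilon)-z$ is invertible when $|z-z_0|^d>C'\epsilon$, which gives $z_j(\epsilon)=z_0+O(\epsilon^{1/d})$.
\end{proof}

\noindent{\bf Remark:} Evaluating the terms of order $\epsilon$ gives $A_1=\Pi W_\theta|_E$. For a simple negative eigenvalue with normalized eigenfunction $u$ we may take $\theta=0$, and then $c_1=\langle Wu,u\rangle$. This is nonzero for $P=-\Delta+V$ and $W=-ix^2$, so the rate $O(\epsilon)$ cannot be improved.

\section{Eigenvalues on the critical ray}\label{s:ray}

For a compact operator $T$, let $\nu(T)$ be the counting measure of the reciprocals of its nonzero eigenvalues. We use the following fact from \cite[Theorem 4.1.9]{Ho}. Let $u_k$ be subharmonic in a connected open set and uniformly bounded above, and suppose that $u_k$ does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and along that subsequence $\limsup u_k\le u$ at every point.

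\begin{lem}\label{l:det}
Let $h_k\to0+$ and $\Lambda>0$. Let $T_k^0$ be compact self-adjoint operators with $0\le T_k^0\le1/\Lambda$, such that $h_k^n\nu(T_k^0)$ converges vaguely on $\CC$ to a measure $\nu$ without atoms. Suppose that $T_k=T_k^0+E_k+F_k$ is compact, where $\|E_k\|\to0$ and $h_k^n\|F_k\|_{\tr}\to0$. Then $h_k^n\nu(T_k)\to\nu$ vaguely.
\end{lem}

\begin{proof}
Fix $\varrho>0$. Let $K_k$ be the part of $T_k^0$ corresponding to the eigenvalues larger than $1/(4\varrho)$, and put $S_k=T_k^0-K_k$. Then $\|K_k\|_{\tr}=O(h_k^{-n})$, $K_kS_k=0$, and $\|S_k+E_k\|\le1/(2\varrho)$ for large $k$. In the disc $|\mu|<\varrho$ we have
\[
I-\mu T_k=(I+X_k)(I-\mu(S_k+E_k)),\qquad X_k:=-\mu(K_k+F_k)(I-\mu(S_k+E_k))^{-1}.
\]
The functions $u_k(\mu):=h_k^n\log|\det(I+X_k)|$ are subharmonic and uniformly bounded above, and $u_k(0)=0$. By the factorization, $\Delta u_k=2\pi h_k^n\nu(T_k)$ in the disc.

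Let $\Omega:=\{|\mu|<\varrho\}\setminus[\Lambda,\infty)$. Locally uniformly in $\Omega$, the operator $(I-\mu K_k)^{-1}$ is bounded and
\[
h_k^n\log|\det(I-\mu K_k)|\to u^0(\mu):=\int_{[\Lambda,4\varrho)}\log|1-\mu/s|\,d\nu(s).
\]
We also have
\[
\|X_k+\mu K_k\|_{\tr}\le C\big(\|F_k\|_{\tr}+\|K_k\|_{\tr}\|E_k\|\big)=o(h_k^{-n}).
\]
Since $|\det(I+Y)|\le\exp\|Y\|_{\tr}$, it follows that $u_k\le u^0+o(1)$ locally uniformly in $\Omega$.

Let $u$ be a subharmonic $L^1_{\rm loc}$ limit of a subsequence of $u_k$. Then $u\le u^0$ in $\Omega$, while $u(0)\ge0=u^0(0)$. The set $\Omega$ is connected and $u^0$ is harmonic there, so $u=u^0$ in $\Omega$ by the maximum principle. Hence $u_k\to u^0$ in $L^1_{\rm loc}$ of the disc, and $\Delta u_k\to\Delta u^0=2\pi\nu$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Put $h=\epsilon^{1/m}$, and choose $\Lambda>0$ so that $-\Lambda e^{-2i\theta_*}$ is not a resonance. For $\theta<\theta_*$ put
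\[
\LL:=e^{2i\theta_*}P_{\epsilon,\theta}+\Lambda,\qquad T:=\LL^{-1}.
\]
By Lemma \ref{l:unif}, the operators $T:\HH\to\DD$ and $\epsilon W_\theta T:\HH\to\HH$ are bounded uniformly for small $\epsilon$. By Lemma \ref{l:inv}, $\nu(T)$ counts the points $e^{2i\theta_*}z+\Lambda$, $z\in\Spec(P_\epsilon)$, whatever the value of $\theta$.

Let $\tau=\theta_*-\theta$ be small. We define operators on $L^2(\RR^n)$ by their forms:
\[
\LL^\tau:=-e^{2i\tau}\Delta+\epsilon e^{-im\tau}w+\Lambda,\qquad T^\tau:=(\LL^\tau)^{-1}.
\]
The form of $\LL^\tau-\LL^0$ is $O(\tau)$ relative to the positive form of $\LL^0$. Hence, uniformly in $\epsilon$, we have $\|T^\tau-T^0\|\le C\tau$, and $T^\tau$ and $(T^\tau)^*$ are bounded from $L^2$ to $H^1$. The operator $\LL^0$ is unitarily equivalent to $-h^2\Delta+w+\Lambda$. The semiclassical Weyl law, which follows from Dirichlet--Neumann bracketing \cite[\S XIII.15]{RS}, states that $h^n\nu(T^0)$ tends to the pushforward of $(2\pi)^{-n}dx\,d\xi$ under $\xi^2+w(x)+\Lambda$. By homogeneity this measure has no atoms, and its support is $[\Lambda,\infty)$.

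We regard $T$ and $T^\tau$ as operators on $\HH\oplus L^2(B(0,R_0))$, extending them by zero. Let $\chi=\chi_0(x/r_0)$, where $\chi_0\in C_c^\infty$ is equal to $1$ near $0$ and $r_0$ is large. Then
\[
(1-\chi)T-T^\tau(1-\chi)=T^\tau\big((1-\chi)(\LL^\tau-\LL)+e^{2i\tau}[\Delta,\chi]\big)T .
\]
By \eqref{e:close} and the assumption on $W$, the right hand side tends to $0$ in norm as $r_0\to\infty$, uniformly for small $\epsilon$. The left hand side equals $T-T^\tau-(\chi T-T^\tau\chi)$. For fixed $r_0$, the maps $\chi:\DD\to\HH$ and $\chi:H^1\to L^2$ are compact and independent of $\epsilon$. So $\chi T$ and $T^\tau\chi$ can be approximated in norm, uniformly in $\epsilon$, by operators of bounded rank and bounded norm.

Given $\delta>0$, we choose first $\theta$, then $r_0$, and then these approximations. For small $\epsilon$ we obtain
\[
T=T^0+E+F,\qquad\|E\|\le\delta,\qquad\|F\|_{\tr}\le C_\delta .
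\]
For any sequence $\epsilon_k\to0$ we let $\delta=\delta_k\to0$ slowly and apply Lemma \ref{l:det}. This gives the Weyl law. The limit measure has support $\Sigma$, so the last statement follows from this and Theorem \ref{t:1}.
\end{proof}

\section{Optimality of the sector}\label{s:opt}

We now prove Theorem \ref{t:3}. Write $V(x)=v(|x|)$, where $v(r)$ is given by \eqref{e:V} with $r^2$ in place of $x^2$. For large $j_0$ we have $\arg r_j<\pi/2$, and the poles $\pm r_j$, $\pm\bar r_j$ are at distance at least $2$ from the sector $|\arg r|\le\theta_0$. At distance at least $1$ from the poles we have $|r^2-r_j^2|\ge|r_j|$ and $|r^2-\bar r_j^{\,2}|\ge|r_j|$, so the series converges uniformly and is bounded. Also $\Re\langle r\rangle^\sigma\ge c|r|^\sigma$ for large $r$ with $\Re r>0$. This gives the stated properties of $V$.

It remains to show the following: if $z_0$ is an interior point of $\Sigma_{\theta_0}$ and $D$ is a sufficiently small disc centred at $z_0$, then $D$ contains an eigenvalue of $P_\epsilon$ for all small $\epsilon$. All estimates below are uniform in $z\in D$.

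\subsection{The radial equation}
We put
\[
h:=\epsilon^{1/m},\qquad\gamma:=\alpha-(m+2)\theta_0\in(0,\pi),\qquad\zeta:=e^{2i\theta_0}z,\qquad t:=e^{-i\theta_0}r .
\]
Then $-\gamma<\arg\zeta<0$. For $u=r^{-(n-1)/2}f$ and $r>R$, the equation $(P_\epsilon-z)u=0$ becomes
\begin{equation}\label{e:ode}
f''+k^2f=Uf,\qquad k(t):=\kappa(ht),\qquad\kappa(y):=(\zeta-e^{-i\gamma}y^m)^{1/2},
\end{equation}
where primes denote $t$-derivatives and
\[
U(t):=\frac{(n-1)(n-3)}{4t^2}+e^{2i\theta_0}v(e^{i\theta_0}t).
\]
The coefficients are holomorphic near $\mathcal S:=\{|t|>R,\ -\theta_0\le\arg t\le0\}$, and the ray $\arg t=-\theta_0$ is the real $r$-axis. Just above the positive $t$-axis, $U$ has simple poles at $t_j:=j^N+2i$. Their residues satisfy, for large $j$,
\begin{equation}\label{e:res}
a_j=e^{-\langle r_j\rangle^\sigma}/(2t_j),\qquad\exp(-2j^{N\sigma})\le|a_j|=o(1).
\end{equation}

There are unique $\xi=\xi(z)>0$ and $y_0=y_0(z)>0$ with $\zeta=\xi^2+e^{-i\gamma}y_0^m$. For $y\ge0$ we have $\Im\kappa(y)^2=(y^m-y_0^m)\sin\gamma$ and $\kappa(y_0)^2=\xi^2$. So $\kappa^2$ avoids $(-\infty,0]$. We take the principal square root for $y\geq0$ and continue it analytically. Put
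\[
\varphi(t):=\frac1h\int_0^{ht}\kappa(y)\,dy,\qquad G(y):=-2\Im\int_0^y\kappa(y')\,dy',\qquad\text{so that}\quad|e^{2i\varphi(t)}|=e^{G(ht)/h}.
\]
On the positive axis, $G$ increases strictly up to $y_0$ and decreases strictly afterwards. Its maximum $G_*(z):=G(y_0(z))$ is nondegenerate. Near $y_0$ we have
\begin{equation}\label{e:vert}
\partial G/\partial(\Im y)=-2\Re\kappa\le-\xi .
\end{equation}

We use the Liouville--Green method \cite{Ol} in Riccati form. Put
\[
\rho:=\frac{U-k^{1/2}(k^{-1/2})''}{2ik}.
\]
A direct computation shows that if
\begin{equation}\label{e:ric}
p'=-2ikp-\rho(1+p)^2,\qquad A'=\rho(1+p)A,
\end{equation}
then
\begin{equation}\label{e:LG}
f=k^{-1/2}e^{i\varphi}(1+p)A\quad\text{solves \eqref{e:ode}, and}\quad\frac{f'}f=-\frac{k'}{2k}+ik\,\frac{1-p}{1+p}.
\end{equation}
Conversely, for a given solution $f$, the formulas \eqref{e:LG} determine $p$ and $A$ at an initial point. All the paths used below stay at distance at least $1$ from the poles of $U$, and on them $|\kappa|\ge c$ and $|y^m/\kappa^2|\le C$. Hence, on these paths,
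\begin{equation}\label{e:rho}
|\rho(t)|\le C|t|^{-2}.
\end{equation}

\begin{lem}\label{l:ric}
Let $\Gamma$ be a path along which $G(ht)$ is nondecreasing, and suppose that $\int_\Gamma|\rho||dt|\le\eta\le1/10$. If $|p|\le\eta$ at the initial point, then $|p|\le4\eta$ on $\Gamma$, and $|A|$ changes along $\Gamma$ by a factor between $e^{-2\eta}$ and $e^{2\eta}$.
\end{lem}

\begin{proof}
We have $(pe^{2i\varphi})'=-\rho e^{2i\varphi}(1+p)^2$, and $|e^{2i\varphi}|$ is nondecreasing. As long as $|p|\le4\eta$, integration gives $|p|\le\eta+\eta(1+4\eta)^2<3\eta$. The first claim follows by continuity, and the second follows from \eqref{e:ric}.
\end{proof}

\subsection{The decaying and the regular solution}
Let $Y$ be large. At a point $t=|t|e^{-i\vartheta}\in\mathcal S$ with $|t|\ge Y/h$, the argument of $e^{-i\vartheta}k$ is close to
\[
\tfrac12\big(\pi-\gamma-(m+2)\vartheta\big)\in\big[\tfrac12(\pi-\alpha),\tfrac12(\pi-\gamma)\big].
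\]
So $|e^{i\varphi}|$ decreases at least exponentially along every ray of this region. Consider the equation
\[
p(t)=\int_t^{t\cdot\infty}e^{2i(\varphi(s)-\varphi(t))}\rho(s)(1+p(s))^2ds ,
\]
where the integral is along the ray through $t$. By \eqref{e:rho}, for small $h$ the right hand side is a contraction on continuous functions with $|p|\le1/2$. It preserves holomorphy in $z$, and in $t$ in the interior of the region. The fixed point solves the first equation in \eqref{e:ric}, and it is $O(1/|t|)$. We take $A=\exp(-\int_t^{t\cdot\infty}\rho(1+p)\,ds)$. Then \eqref{e:LG} gives a solution $f_+$ on $\mathcal S$ which is holomorphic in $z$ and decays exponentially along the real $r$-axis.

Let $f_-=r^{(n-1)/2}u$, where $u$ is the radial solution of $(P_\epsilon-z)u=0$ with $u(0)=1$. We continue $f_-$ to $\mathcal S$ and consider the Wronskian
\[
F_h(z):=\Wr(f_-,f_+)=f_-f_+'-f_-'f_+ .
\]
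This function is holomorphic in $D$. At each of its zeros, $u$ decays exponentially, so that $z$ is an eigenvalue of $P_\epsilon$.

To start $f_-$ we consider $\epsilon=0$ and $z=z_0$. The construction of $f_+$ applies with the constant $k=-\sqrt\zeta$, because $-\pi<\arg(e^{-i\vartheta}\sqrt\zeta)<0$ for $0\le\vartheta\le\theta_0$. It gives a solution which decays exponentially along every ray of $\mathcal S$. The regular solution is not a multiple of this one, since $z_0$ is not real and $P$ is self-adjoint. As $U$ is integrable at $+\infty$, there is a basis of solutions with $f\sim e^{\pm i\sqrt\zeta t}$ and $f'\sim\pm i\sqrt\zeta e^{\pm i\sqrt\zeta t}$ as $t\to+\infty$, see \cite[Chapter 3, Theorem 8.1]{CL}. Therefore $f_-'/f_-\to i\sqrt\zeta$ as $t\to+\infty$.

Let $\eta>0$ be small; it will be chosen in the proof of Lemma \ref{l:wr}. We choose $T_0$ so large that \eqref{e:rho} gives $\int_{T_0}^\infty|\rho|\,dt\le\eta/2$, and that for $\epsilon=0$ and $z=z_0$ the solution $f_-$ has $|p(T_0)|\le\eta/2$, now with $k=\sqrt\zeta$. By continuity, after shrinking $D$ we have for small $h$:
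\begin{equation}\label{e:start}
|p|\le\eta\quad\text{and}\quad|A|\asymp1,\qquad\text{for $f_-$ at $t=T_0$ and for $f_+$ at $t=Y/h$.}
\end{equation}

\subsection{The size of the Wronskian}

\begin{lem}\label{l:wr}
As $h\to0$, uniformly for $z\in D$,
\begin{equation}\label{e:upper}
h\log|F_h(z)|\le G_*(z)+o(1).
\end{equation}
Uniformly for those $z\in D$ for which $y_0(z)=hj^N$ with $j$ an integer,
\begin{equation}\label{e:lower}
h\log|F_h(z)|\ge G_*(z)-o(1).
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma \ref{l:ric} and \eqref{e:start} along the positive axis, from $T_0$ and from $Y/h$ to the point $y_0/h$. At that point $|f_\pm|+|f_\pm'|\le Ce^{G_*/2h}$, which gives \eqref{e:upper}.

Now let $y_0=hj^N$, so that $j\asymp h^{-1/N}$. We will pass above the pole $t_j$, where $f_-$ and $f_+$ are almost proportional, and then compute the contribution of the pole.

1. Put $\delta=c_0/j^2$, so that $\delta/h\asymp j^{N-2}\to\infty$. Let $y_-<y_0<y_+$ be the real points at which $G=G_*-\delta$. If $c_0$ is small, then $|y_\pm-y_0|\le y_0/(2j)$. On the other hand, $|\Re(ht_l)-y_0|\ge y_0/j$ for $l\ne j$. By \eqref{e:vert}, the points $y_\pm$ are joined by an arc of the level set $\{G=G_*-\delta\}$ which is a graph over $[y_-,y_+]$ and lies in $\Im y\ge0$. It passes through a point $y_0+iv_0$ with $v_0\asymp\delta$. Since $G(ht_j)=G_*+O(h)$, the arc is at distance at least $c\delta\gg h$ from $ht_j$. Thus the region between the arc and the real axis contains $ht_j$ and no other rescaled pole.

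Put $t_*:=j^N+3i$. We define two paths in the $t$-plane. The path $\Gamma_-$ starts at $T_0$, and $\Gamma_+$ starts at $Y/h$. Each $\Gamma_\pm$ follows the real axis to $y_\pm/h$, then the rescaled arc to $(y_0+iv_0)/h$, and then descends vertically to $t_*$. Along both paths $G(ht)$ is nondecreasing, and $\int|\rho||dt|\le\eta/2+O(h)$.

Let $\tilde f_\pm$ be the continuation of $f_\pm$ along $\Gamma_\pm$, and let $p_\pm$ be the corresponding solutions of \eqref{e:ric}. We normalize by setting $g_\pm:=\tilde f_\pm/\tilde f_\pm(t_*)$. By Lemma \ref{l:ric},
\begin{equation}\label{e:data}
|\tilde f_\pm(t_*)|\asymp e^{G_*/2h},\qquad g_\pm'(t_*)=i\xi+O(\eta)+o(1).
\end{equation}
Here and below the constants in $O(\eta)$ do not depend on $\eta$ or $T_0$. On the common vertical segment,
\[
(p_--p_+)'=-\big(2ik+\rho(2+p_-+p_+)\big)(p_--p_+),
\]
and $G(ht)$ increases by $\delta+O(h)$. Hence $|p_--p_+|\le Ce^{-\delta/h}$ at $t_*$. By \eqref{e:LG},
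\begin{equation}\label{e:mis}
\Wr(g_-,g_+)(t_*)=O(e^{-\delta/h}).
\end{equation}

2. To compute $F_h$, we continue both $f_-$ and $f_+$ from $y_+/h$ to $t_*$ along $\Gamma_+$. Then $f_+$ becomes $\tilde f_+$. The solution $f_-$ becomes the continuation of $\tilde f_-$ once counterclockwise around the circle $|t-t_j|=1$, which passes through $t_*$. Let $f$ denote $g_-$ continued along this circle.

Write $U=U_0+a_j/(t-t_j)$, with $U_0$ holomorphic in $|t-t_j|\le1$. Let $g$ solve $g''+k^2g=U_0g$ with the same Cauchy data at $t_*$ as $g_+$. Then $g$ is single valued, and $\Wr(f,g)'=-a_jfg/(t-t_j)$. Integrating around the circle gives
\[
\frac{F_h(z)}{\tilde f_-(t_*)\tilde f_+(t_*)}=\Wr(g_-,g_+)(t_*)-a_j\oint\frac{f(t)g(t)}{t-t_j}\,dt .
\]
On the circle, $k^2=\xi^2+o(1)$ and $U,U_0=o(1)$. By \eqref{e:data} and Gronwall's inequality, both $f$ and $g$ are equal to $e^{i\xi(t-t_*)}+O(\eta)+o(1)$ there. Since $t_j-t_*=-i$, the integral is $2\pi ie^{2\xi}+O(\eta)+o(1)$. We fix $\eta$ so small that its modulus is at least $1$ for small $h$.

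We have $N-2>N\sigma$ and $\delta/h\asymp j^{N-2}$. So \eqref{e:res} and \eqref{e:mis} show that $\Wr(g_-,g_+)(t_*)=o(|a_j|)$. Therefore
\[
|F_h(z)|\ge c|a_j|e^{G_*/h}.
\]
Since $h\log|a_j|=O(h^{1-\sigma})$, this gives \eqref{e:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Suppose that $F_h$ has no zeros in $D$ along a sequence $h\to0$. The functions $h\log|F_h|$ are then harmonic in the interior of $D$, and they are uniformly bounded above by \eqref{e:upper}.

We have $y_0(z)^m=-\Im\zeta/\sin\gamma$, and the gaps between the points $hj^N$ are $O(h^{1/N})$ on bounded sets. Hence every interior point $z$ of $D$ is a limit of points $z_h$ at which \eqref{e:lower} applies. By Harnack's theorem, a subsequence of $h\log|F_h|$ converges locally uniformly to a harmonic function. By \eqref{e:upper} and \eqref{e:lower}, that function is $G_*$.

Now put $y_1=y_0(z_0)$, and write $G(y;z)$ to show the dependence on $z$. The function $z\mapsto G_*(z)-G(y_1;z)$ is harmonic and nonnegative, and it vanishes at $z_0$. So it vanishes identically. As $G(\cdot\,;z)$ has a unique maximum point on the positive axis, it follows that $y_0(z)=y_1$ throughout $D$. This is false.

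Thus $D$ contains an eigenvalue of $P_\epsilon$ for all small $\epsilon$. This proves that $\dist(z,\Spec(P_\epsilon))\to0$ for $z$ in the interior of $\Sigma_{\theta_0}$, and hence for $z$ in its closure. The last statement of the theorem follows from Theorem \ref{t:1}.
\end{proof}

\end{document}
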